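\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\HH}{{\cal H}}
\newcommand{\NN}{{\cal N}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\head}[1]{\par\vspace{0.8cm}{\it #1}\par\nopagebreak\vspace{0.5cm}}

\begin{document}

\begin{center}
{\LARGE\bf Exact duality and vacuum energy\\[2mm]
in deformed parafermion cosets}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\bf ABSTRACT}
\begin{quotation}
We consider the $G_k/U(1)^r$ parafermion theory deformed by its $r^2$ first
thermal operators, with an arbitrary coupling matrix $\beta$. For every simple
group $G$ and every level $k>h^\vee$ we construct the Hamiltonian without a
cutoff and prove that the vacuum energy density exists in infinite volume. The
construction rests on a sharp bound for WZW primary fields which is uniform in
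$k$. Two copies of the Weyl group act as exact order-disorder dualities, by
unitary maps between charged and twisted sectors. For $SU(N)$ we prove that the
vacuum energy density tends to $\min_{w\in S_N}\sum_i\beta_{i\,w(i)}$ as
$k\to\infty$, so that the couplings split into $N!$ mutually dual domains. We
deduce that at large finite $k$ there is no further linear duality apart from
parity. Integrability is not used.
\end{quotation}

\head{i) Introduction}

In this article we give a non-perturbative construction of the $G_k/U(1)^r$
parafermion models \cite{FZ,Ge} deformed by their first thermal operators, and
of their Kramers-Wannier dualities. Here $G$ is a compact, simple and simply
connected group with rank $r$, dual Coxeter number $h^\vee$ and Weyl group $W$.
The couplings form a real $r\times r$ matrix $\beta$.

For $G=SU(2)$, Cabra and Moreno \cite{CM} obtained a quantum duality exchanging
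order and disorder by changing variables in a fermionic path integral. They also
proposed two infrared end points, one for each sign of the coupling. That model
is integrable \cite{F}, and so are the homogeneous sine-Gordon models
\cite{HSG}, in which $\beta$ has rank one. For the latter Miramontes \cite{Mi}
found one classical duality for each element of $W$, relating different phases.
Bajnok et al.\ \cite{Ba} used the left and right Weyl symmetries to constrain
the perturbative ground state energy for $SU(3)_2$. The origin of coset
dualities in chiral Weyl transformations is known \cite{Ki}, as is the
description of order-disorder dualities by defects \cite{FFRS}.

These works take the existence of the deformed quantum theory for granted, and
for a general matrix $\beta$ no exact solution is available. The general results
we know of are the convergence of strongly relevant conformal perturbation
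theory in finite volume \cite{CF} and Cardy's variational upper bound on the
vacuum energy \cite{Ca}. Energy bounds for chiral fields have a large literature
\cite{Wa,KS,CTW}. We need a bound for fields of fractional dimension which has
the exact exponent and is uniform in the level, and to our knowledge it has not
been given before.

We will prove such a bound and draw the following conclusions for all $G$, all
$k>h^\vee$ and all $\beta$. The Hamiltonian on a circle is self-adjoint, and its
partition functions are entire in $\beta$. The couplings $\beta$ and
$w\beta\bar w^{-1}$, with $w,\bar w\in W$, give unitarily equivalent theories
once the sectors are permuted. The vacuum energy density $f_k(\beta)$ exists in
infinite volume and is duality invariant. The range $k>h^\vee$ is the whole
range in which no counterterm is required, and it contains the models of
ref.\cite{CM} for every $k\ge3$.

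For $G=SU(N)$ we also prove that
\begin{equation}
\lim_{k\to\infty}f_k(\beta)=\min_{w\in S_N}\ \sum_{i=1}^N\beta_{i\,w(i)},
\label{main}
\end{equation}
where $\beta$ is written as an $N\times N$ matrix with vanishing row and column
sums. The volume is sent to infinity first. From this formula we show that the
list of dualities is complete for large $k$.

\head{ii) $G_k/U(1)^r$ parafermions inside the WZW theory}

We first fix the notation and list the properties of the undeformed theory on
which the proofs rely. Long roots have squared length 2 and $\kappa=k+h^\vee$.
The diagonal WZW model has Hilbert space $\HH$, central charge
$c_G=k\dim G/\kappa$ and currents with $J_n^{a\dagger}=J^a_{-n}$. The Sugawara
formula reads
\begin{equation}
\kappa L_0=\tfrac12 J_0^aJ_0^a+\sum_{n>0}J^a_{-n}J^a_n ,
\label{sug}
\end{equation}
and we put $D=L_0+\bar L_0$. A primary multiplet $\Psi=(\Psi_A)$, placed at
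$z=\bar z=1$, satisfies
\begin{equation}
[J_n^a,\Psi]=-\tau^a\Psi,\qquad [\bar J_n^a,\Psi]=-\bar\tau^a\Psi,\qquad
\tau^a\tau^a=\bar\tau^a\bar\tau^a=C ,
\label{prim}
\end{equation}
where the hermitian matrices $\tau^a,\bar\tau^a$ act on the index $A$. Its
scaling dimension is $\delta=C/\kappa$, and we define $\NN$ by
$\sum_A\langle\Psi_A^\dagger(x)\Psi_A(0)\rangle=\NN^2|x|^{-2\delta}$.

The adjoint multiplet $\Phi_{ab}$ is hermitian and has dimension
\begin{equation}
\Delta=\frac{2h^\vee}{k+h^\vee}.
\end{equation}
We normalize it by $\NN^2=\dim G$, like the orthogonal matrix ${\rm Ad}\,g$.
The perturbing field is
\begin{equation}
\epsilon_\beta=\sum_{a,b=1}^r\beta_{ab}\Phi_{ab},
\end{equation}
where $a,b$ label an orthonormal basis of the Cartan subalgebra.

For $SU(N)$ we identify this subalgebra with the traceless diagonal matrices.
Then $\epsilon_\beta=\sum\beta_{ij}\epsilon_{ij}$, where $\epsilon_{ij}$ is the
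quantum version of $|g_{ij}|^2-1/N$ and
$\sum_i\epsilon_{ij}=\sum_j\epsilon_{ij}=0$. In the fermionic coset
$U(Nk)/(SU(k)_N\times U(1)^N)$, $\epsilon_{ij}$ couples the left $SU(k)$ current
of flavour $i$ to the right current of flavour $j$. The case $N=2$ is the
Gross-Neveu interaction of ref.\cite{CM}.

Besides eqs.(\ref{sug}) and (\ref{prim}) we use four standard facts.

(a) Correlators of primaries on the sphere and on the torus are given by
convergent sums over states and obey the operator product expansion (OPE). On
the torus they are modular covariant, also in the presence of Cartan holonomies
\cite{KZ,GW}.

(b) Let $Q^\vee$, $Q$, $P^\vee$ and $P$ be the coroot, root, coweight and weight
lattices. Then \cite{Ge}
\begin{equation}
\HH=\bigoplus_{\lambda,\lb\in P/kQ^\vee}
\HH_{\lambda\lb}\otimes{\cal B}_\lambda\otimes\overline{{\cal B}}_{\lb},
\label{dec}
\end{equation}
where the ${\cal B}_\lambda$ are the sectors of $r$ chiral lattice bosons. The
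parafermion space $\HH_{\lambda\lb}$ consists of the states of Cartan charges
$(\lambda,\lb)$ annihilated by the positive Cartan modes, and it vanishes unless
$\lambda-\lb\in Q$. The sectors with $\lambda=\lb$ are the untwisted ones. The
field $\epsilon_\beta$ commutes with the Cartan currents and acts only on the
first factor.

(c) For the Cardy boundary state $|B\rangle$ located at $g=1$, the one-point
function at distance $y$ from the edge of a half plane is \cite{CL}
\begin{equation}
\langle\Phi_{ab}\rangle=\frac{a_k\,\delta_{ab}}{(2y)^\Delta},\qquad
a_k=\Big(\frac{S_{0,{\rm adj}}}{S_{00}\dim G}\Big)^{1/2}.
\label{one}
\end{equation}
Here $S$ is the modular matrix, and $a_k\to1$ as $k\to\infty$.

(d) For $SU(N)$, normalize the fundamental field $g$ by $\NN^2=N$. Between
states of finite energy,
\begin{equation}
(g_{ij})^\dagger(x)\,g_{ij}(0)=|x|^{-2\delta}
\Big(\frac1N+b_k|x|^\Delta\epsilon_{ij}+O(|x|)\Big),\qquad
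\delta=\frac{N^2-1}{N\kappa},
\label{ope}
\end{equation}
with no sum on $i,j$. The other components follow by $G\times G$ covariance. The
structure constant $b_k$ tends to its classical value 1 as $k\to\infty$
\cite{KZ}.

\head{iii) The perturbed Hamiltonian}

We regard a multiplet $\Psi$ as a column of operators, so that
$\|\Psi\psi\|^2=\sum_A\|\Psi_A\psi\|^2$. Our basic estimate is the following
(see the appendix). {\it For every primary multiplet and every $t>0$,}
\begin{equation}
\big\|e^{-tD}\,\Psi\,e^{-tD}\big\|\le\NN\,e^{\gamma t}\,(1-e^{-t})^{-\delta},
\label{heat}
\end{equation}
{\it where $\gamma$ depends on $G$ and on the representation but not on $k$.}
The exponent cannot be improved, because acting on the vacuum already gives
$\NN(2\sinh t)^{-\delta}$.

On a circle of length $L$ the deformed WZW Hamiltonian is the quadratic form
\begin{equation}
H^G_L(\beta)=\frac{2\pi}{L}\Big(D-\frac{c_G}{12}\Big)
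+L\Big(\frac{2\pi}{L}\Big)^{\Delta}V_\beta ,\qquad
V_\beta=\int_0^{2\pi}\!\frac{d\vartheta}{2\pi}\,
e^{i\vartheta(L_0-\bar L_0)}\epsilon_\beta\,e^{-i\vartheta(L_0-\bar L_0)},
\label{ham}
\end{equation}
defined at first on states of finite energy. From now on we take $k>h^\vee$,
that is $\Delta<1$. For $\Delta\ge1$ the second order vacuum energy diverges at
short distances like $\int d^2x\,|x|^{-2\Delta}$.

Combining eq.(\ref{heat}) with momentum conservation gives (see the appendix)
\begin{equation}
V_\beta=(1+D)^{\Delta/2}A_\beta\,(1+D)^{\Delta/2},\qquad
\|A_\beta\|\le\frac{K|\beta|}{1-\Delta}.
\label{form}
\end{equation}
Here $|\beta|^2=\tr\beta^T\beta$, and $K$ will always stand for a constant that
depends only on $G$. Let $\Pi_E$ be the projector on $D\le E$. Writing
$V-\Pi_EV\Pi_E=(1-\Pi_E)V+\Pi_EV(1-\Pi_E)$, we get
\begin{equation}
\pm\big(V_\beta-\Pi_EV_\beta\Pi_E\big)\le\eta_E\,(1+D),\qquad
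\eta_E=2\|A_\beta\|\,(1+E)^{-(1-\Delta)/2}.
\label{tail}
\end{equation}

By eq.(\ref{form}), $\pm V_\beta$ is bounded by an arbitrarily small multiple of
$D$ plus a constant. The KLMN theorem \cite{RS} states that a symmetric form
with relative bound less than one defines a unique self-adjoint operator,
bounded below, with the unperturbed form domain. Hence {\it $H^G_L(\beta)$ is
self-adjoint for every real $\beta$.} It is bounded below by $\pi D/L$ minus a
constant, so its spectrum is discrete and $e^{-RH^G_L}$ has finite trace for
$R>0$. The finite energy states are a form core. Therefore each level computed
by Hamiltonian truncation \cite{YZ} converges to the corresponding exact level.

In the decomposition (\ref{dec}), $H^G_L$ is the sum of the free boson
Hamiltonian and an operator $H_L(\beta)$ acting on the spaces
$\HH_{\lambda\lb}$. This is the Hamiltonian of the deformed parafermion model.
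We set
\begin{equation}
Z_{\lambda\lb}(\beta;L,R)=\Tr_{\HH_{\lambda\lb}}e^{-RH_L(\beta)} .
\end{equation}

Let us show that these functions are entire in $\beta$. Up to an $n$-th power of
a constant, the $n$-th term of the Dyson series is $R'/n$ times the integral of
$\Tr(V_\beta e^{-t_1D}\cdots V_\beta e^{-t_nD})$ over the simplex
$\sum t_i=R'\equiv2\pi R/L$. We insert eq.(\ref{form}) and use
$(1+D)^\Delta e^{-tD/2}\le e^{t/2}(2/t)^\Delta$. H\"older's inequality with
exponents $R'/t_i$ then bounds the trace by
\begin{equation}
\|A_\beta\|^n\,e^{R'/2}\,\Tr e^{-R'D/2}\,\prod_{i=1}^n(2/t_i)^\Delta .
\end{equation}
After integration the $n$-th term is at most
$({\rm const}\,|\beta|)^n/\Gamma(1+n(1-\Delta))$, so the series converges for
all complex $\beta$. To identify its sum we replace $V_\beta$ by the bounded
operator $\Pi_EV_\beta\Pi_E$, for which the Dyson formula holds, and let
$E\to\infty$. The eigenvalues converge by eq.(\ref{tail}) and the min-max
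principle. Our bounds are uniform in $E$, so dominated convergence applies to
the trace and to the series.

\head{iv) Duality of the perturbed model}

We now turn to the duality. Lift $w,\bar w\in W$ to the normalizer of the
maximal torus, and let $U$ be the unitary operator by which this pair acts
through the global $G\times G$ symmetry of $\HH$. It commutes with $L_0$ and
$\bar L_0$, and it rotates the left and right Cartan currents by $w$ and
$\bar w$. It therefore maps $\HH_{\lambda\lb}$ onto $\HH_{w\lambda,\bar w\lb}$
and preserves the boson energy. By eq.(\ref{prim}),
$U\epsilon_\beta U^{-1}=\epsilon_{w\beta\bar w^{-1}}$. Thus $U$ intertwines the
forms (\ref{ham}), and by uniqueness also the self-adjoint operators:
\begin{equation}
U\,H_L(\beta)\big|_{\HH_{\lambda\lb}}\,U^{-1}
=H_L(w\beta\bar w^{-1})\big|_{\HH_{w\lambda,\bar w\lb}} .
\label{dual}
\end{equation}
{\it This identity holds for all $\beta$ and $L$, with no cutoff.} For $SU(N)$,
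$U$ sends $g_{ij}$ to $g_{w(i)\bar w(j)}$ up to a phase. It mixes the order
fields, which are the coset parts of the diagonal entries, with the disorder
fields, which come from the other entries.

For $SU(2)$ the spin field $\sigma_p$ lies in the sector $(p,p)$ and the dual
spin field $\mu_p$ in $(p,-p)$. Eq.(\ref{dual}) exchanges them and reverses
$\beta$. The duality of ref.\cite{CM} acts on the bare four-fermion coupling by
$\tilde\beta\to-\tilde\beta/(1-2\tilde\beta)$, which is the same sign reversal
in the variable $\tilde\beta/(1-\tilde\beta)$.

Since eq.(\ref{dual}) changes the boundary conditions, we have to compare the
sectors. The terms of the Dyson series are integrals of torus correlators of
$\epsilon_\beta$. By the OPE, a cluster of $n\ge2$ insertions of size $\rho$
grows at most like $\rho^{-n\Delta}$, while the measure supplies
$\rho^{2(n-1)}$. For $\Delta<1$ the integrals therefore converge absolutely, and
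the space and time integrations can be interchanged. With a complex Cartan
holonomy $\zeta$ the WZW partition function is
$\sum Z_{\lambda\lb}\Theta_\lambda(\zeta)\overline{\Theta_{\lb}(\zeta)}/|\eta|^{2r}$,
where the $\Theta_\lambda$ are the level $k$ theta functions and $\eta$ is the
Dedekind function. By (a) it is modular covariant at each order in $\beta$, and
hence exactly. The products $\Theta_\lambda\overline\Theta_{\lb}$ are linearly
independent, so their transformation law gives
\begin{equation}
Z_{\lambda\lb}(\beta;L,R)=\frac1{|P/kQ^\vee|}
\sum_{\omega,\bar\omega\in P/kQ^\vee}
e^{2\pi i(\lambda\cdot\omega-\lb\cdot\bar\omega)/k}\,
Z_{\omega\bar\omega}(\beta;R,L).
\label{mod}
\end{equation}
The traces on the right are non-negative, and the phases all equal 1 when
$\lambda=\lb=0$. Consequently
\begin{equation}
Z_{\lambda\lb}(\beta;L,R)\le Z_{00}(\beta;L,R).
\label{dom}
\end{equation}
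Letting $R\to\infty$, we see that the lowest energy $E_0$ over all sectors is
reached in $\HH_{00}$. Every duality preserves this sector, so
\begin{equation}
E_0(w\beta\bar w^{-1};L)=E_0(\beta;L).
\label{E0}
\end{equation}

As $\omega-\bar\omega\in Q$, eq.(\ref{mod}) is unchanged when $\lambda$ and
$\lb$ are shifted by the same element of $kP^\vee$. The partition function with
periodic boundary conditions is
$Z=\sum_{\lambda\in P/kP^\vee}Z_{\lambda\lambda}$. From eqs.(\ref{mod}) and
(\ref{dom}),
\begin{equation}
Z(\beta;L,R)=Z(\beta;R,L),\qquad Z_{00}\le Z\le|P/kP^\vee|\,Z_{00}.
\label{Z}
\end{equation}
Thus $Z_{00}$ is exactly duality invariant, while $Z$ can change by a factor of
at most $|P/kP^\vee|$, whatever the volume and the coupling. This factor is
$k^{N-1}$ for $SU(N)$.

For $r\ge2$ there are non-zero self-dual couplings with $w\beta=\beta$ and
$w\ne1$, and {\it all of them are gapless}. Indeed, the subgroup of $W$ that
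fixes a subspace pointwise is generated by reflections, so some root $\alpha$ is
orthogonal to the range of $\beta$. By eq.(\ref{prim}), $\epsilon_\beta$
commutes with the left $SU(2)$ current algebra of $\alpha$, and hence with the
Virasoro generators $L_n^\alpha$ of its $SU(2)/U(1)$ coset. When $\HH_{00}$ is
decomposed under these generators, $H_L$ is $2\pi L_0^\alpha/L$ plus an operator
on the multiplicity spaces. The central charge is positive, so every module has
a state at level two. Hence $E_0+4\pi/L$ is an eigenvalue for every $L$.

\head{v) Infinite volume and large level}

To take the infinite volume limit we follow Guerra's argument for scalar
theories \cite{Gu} (see also \cite{Be}). For a positive operator $X$,
$(\Tr X^R)^{1/R}$ is non-increasing in $R$. Therefore $-(LR)^{-1}\log Z$ is
non-decreasing in $R$, and by eq.(\ref{Z}) also in $L$. It is at most zero,
because $\langle0|V_\beta|0\rangle=0$ implies $E_0\le0$. Hence the limit
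\begin{equation}
f_k(\beta)=-\lim_{L,R\to\infty}\frac{\log Z}{LR}
=\lim_{L\to\infty}\frac{E_0(\beta;L)}{L}=\sup_L\frac{E_0(\beta;L)}{L}
\label{f}
\end{equation}
exists and is finite. It is concave in $\beta$, since $E_0$ is an infimum of
affine functions. From eq.(\ref{E0}) and
$H_L(\beta)=L^{-1}H_1(L^{2-\Delta}\beta)$ we obtain
\begin{equation}
f_k(w\beta\bar w^{-1})=f_k(\beta),\qquad
f_k(\xi\beta)=\xi^{1+h^\vee/k}f_k(\beta)\quad(\xi>0).
\label{fsym}
\end{equation}
The ground state energy of $H^G_L$ is $E_0-\pi r/6L$, so we may estimate $f_k$
in the WZW theory.

An upper bound is supplied by Cardy's trial state $e^{-\ell H^G_L(0)}|B\rangle$
\cite{Ca}. As $L\to\infty$ its expectation values become those on the middle
line of a strip of width $2\ell$. The unperturbed energy density is
$\pi c_G/96\ell^2$. Mapping eq.(\ref{one}) to the strip gives
$\langle\epsilon_\beta\rangle=a_k(\pi/4\ell)^\Delta\tr\beta$. We set
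$M=\pi/4\ell$ and use the duality to replace $\beta$ by the best $w\beta$. For
all $M>0$ this yields
\begin{equation}
f_k(\beta)\le\frac{c_G}{6\pi}M^2-a_kM^\Delta\,m(\beta),\qquad
m(\beta)\equiv-\min_{w\in W}\tr(w\beta).
\label{up}
\end{equation}
The reflection representation of $W$ is absolutely irreducible, so the matrices
$w$ sum to zero and span all $r\times r$ matrices. Thus $m(\beta)>0$ for
$\beta\neq0$, and a small $M$ shows that $f_k(\beta)<0$. The singularity in
eq.(\ref{fsym}) is therefore present in every direction.

We now specialize to $SU(N)$, where $-m(\beta)$ is the right hand side of
eq.(\ref{main}). Letting $k\to\infty$ and then $M\to0$ in eq.(\ref{up}) gives
$\limsup f_k\le-m$.

For the opposite inequality we need a quantum version of $|g_{ij}|^2\ge0$. For
$k\ge3N$, that is $\Delta\le1/2$, it takes the form (see the appendix)
\begin{equation}
\Pi_E\Big(\frac1N+b_k\,\epsilon_{ij}\Big)\Pi_E\ \ge\ -\frac{K_E}{\sqrt\kappa},
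\label{pos}
\end{equation}
where $K_E$ depends only on $E$ and $N$. By the duality theorem for the
assignment problem \cite{Sch}, there are numbers $y_i,y'_j$ such that
\begin{equation}
x_{ij}\equiv\beta_{ij}-y_i-y'_j\ge0,\qquad
\sum_iy_i+\sum_jy'_j=\min_w\sum_i\beta_{i\,w(i)}=-m .
\end{equation}
The rows and columns of $\beta_{ij}$ and of $\epsilon_{ij}$ sum to zero, so
$\sum x_{ij}=Nm$ and
\begin{equation}
\epsilon_\beta+m=\sum_{i,j}x_{ij}\Big(\epsilon_{ij}+\frac1N\Big).
\end{equation}
Averaging over the circle and using eq.(\ref{pos}) with $b_k\to1$, we find
$\Pi_EV_\beta\Pi_E\ge-m-o(1)$ as $k\to\infty$ at fixed $E$.

Now fix $L\ge2\pi$. Since eq.(\ref{form}) is uniform in the level, we can choose
a single $E$ for which $\eta_E\le2\pi/L^2$ for all $k\ge3N$. The term $\eta_ED$
of eq.(\ref{tail}) is then absorbed by the kinetic term of eq.(\ref{ham}), and
eq.(\ref{f}) gives
\begin{equation}
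f_k(\beta)\ \ge\ \frac1L\inf{\rm spec}\,H^G_L(\beta)\ \ge\
-m(\beta)-o(1)-\frac{2\pi}{L^2}\Big(1+\frac{N^2}{12}\Big).
\end{equation}
We let $k\to\infty$ and then $L\to\infty$. This completes the proof of
eq.(\ref{main}).

The limit function is linear on $N!$ cones, which the dualities permute
transitively. Any infinite volume limit of the ground state averages
$\langle\epsilon_{ij}\rangle$ is a supergradient of $f_k$. Supergradients of
converging concave functions converge wherever the limit is differentiable.
Hence, if the minimum in eq.(\ref{main}) is attained at a single $w$,
\begin{equation}
\lim_{k\to\infty}\langle\epsilon_{ij}\rangle=\delta_{j,w(i)}-\frac1N .
\label{vev}
\end{equation}
The vacuum pairs the left flavour $i$ with the right flavour $w(i)$. For $N=2$
these are the two pairings that appear in the critical actions of ref.\cite{CM}.

Finally we show that no duality has been missed. Let $\Gamma_k$ be the group of
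invertible linear maps of the couplings that preserve $f_k$. {\it For fixed $N$
and all sufficiently large $k$, $\Gamma_k$ consists exactly of the maps}
\begin{equation}
\beta\to w\beta\bar w^{-1},\qquad \beta\to w\beta^T\bar w^{-1},
\qquad w,\bar w\in S_N .
\label{grp}
\end{equation}
Call this finite group $\Gamma$. Transposition is the exchange of left and right
movers, so $\Gamma\subset\Gamma_k$. The function $m(-\beta)$ is the support
function of the convex hull of the permutation matrices. Every symmetry of this
polytope is of the form (\ref{grp}) \cite{BL}, so $\Gamma$ is the full linear
symmetry group of $m$. By concavity the convergence in eq.(\ref{main}) is
uniform on compact sets. For large $k$ the convex bodies $\{f_k\ge-1\}$ therefore
lie between two fixed balls, and the elements of $\Gamma_k$ and their inverses
are uniformly bounded. Any limit of such elements preserves $m$. Thus, for large
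$k$, $\Gamma_k$ lies in an arbitrarily small neighbourhood of $\Gamma$. Its
elements near the identity then form a subgroup, which is trivial because a Lie
group has no small subgroups. Hence $\Gamma_k=\Gamma$.

\head{vi) Conclusions and discussion}

We have constructed the thermal deformations of the $G_k/U(1)^r$ parafermions
throughout their ultraviolet finite range. The duality of ref.\cite{CM} is the
$SU(2)$ case of the operator identity (\ref{dual}), which holds for every simple
group and every coupling matrix. Eqs.(\ref{E0}), (\ref{Z}) and (\ref{fsym}) say
precisely which quantities it leaves invariant.

For $SU(N)$ we have obtained the vacuum energy density at large level on the
whole $(N-1)^2$-dimensional space of couplings. The homogeneous sine-Gordon
models occupy only $2N-3$ of these dimensions. The result shows that the
variational bound of ref.\cite{Ca} becomes exact in this limit, and it fixes the
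group of linear dualities at large finite $k$.

The proofs of eqs.(\ref{heat}) and (\ref{form}) make no use of the adjoint
representation. They define the Hamiltonian of a WZW model perturbed by any
hermitian primary field of dimension less than one.

Some questions are not settled here. We have not proved a mass gap inside the
$N!$ domains, so eq.(\ref{vev}) does not establish the flow to $c=0$ proposed in
ref.\cite{CM}. The jumps in eq.(\ref{vev}) do not determine the order of the
transitions at finite $k$. Our $\beta$ is the renormalized, dimensionful
coupling, and we make no claim about the special points found in ref.\cite{CM}
at finite bare coupling. For $k\le h^\vee$, eq.(\ref{dual}) holds with any
cutoff $D\le E$, but removing the cutoff requires counterterms.

\head{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove the three estimates (\ref{heat}), (\ref{form}) and (\ref{pos}).

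\medskip
{\it Proof of eq.(\ref{heat}).} Let $F=e^{-sD}\Psi e^{-tD}$ and
$\nu(s,t)=\|F\|$. We keep $T=s+t$ fixed and follow $\nu$ from $s=0$ to $s=t$.
The trace of $F^\dagger F$ is a torus two-point function, so $F$ is a
Hilbert-Schmidt operator for $s,t>0$. Splitting off part of each exponential
shows that $F$ is smooth in norm as a function of $s$ and $t$. For the same
reason its products with $D$ or $J^a_n$, on either side, are bounded.

Consider the positive operators $X_s=(2s)^{2\delta}F^\dagger F$. They contain
$\Psi^\dagger$ and $\Psi$ at distance $2s$. By the OPE on the sphere and on the
torus, their matrix elements and their trace tend to those of
$X_0=\NN^2e^{-2TD}$ as $s\to0$. It follows that
$\|X_s^{1/2}(1-\Pi_E)\|^2\le\Tr(1-\Pi_E)X_s$ is small for large $E$ and small
$s$, while $\|X_s^{1/2}\Pi_E\|\to\NN$. Therefore
\begin{equation}
\lim_{s\to0}\,(2s)^\delta\,\nu(s,T-s)=\NN .
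\label{init}
\end{equation}

From eq.(\ref{prim}) and $J_nD=(D+n)J_n$ we get
\begin{equation}
(e^{ns}J^a_n+\tau^a)F=e^{-nt}FJ^a_n,\qquad
F^\dagger(e^{-ns}J^a_n+\tau^a)=e^{nt}J^a_nF^\dagger .
\label{ward}
\end{equation}
The second relation is the adjoint of the first with $n\to-n$. Since $F$ is
compact, there are unit vectors $u,v$ with $Fv=\nu u$ and $F^\dagger u=\nu v$.
The operator $F^\dagger F$ commutes with $G\times G$, so we can take $v$ to be a
highest weight vector of this group.

In what follows squared norms include the sum over $a$. Thus
$\|\tau u\|=\sqrt C$, and we put $p_n=\|J_nv\|$ and $q_n=\|J_nu\|$. Applying the
first relation (\ref{ward}) to $v$ and the second to $u$, and dividing by $\nu$,
we find
\begin{equation}
\|(e^{ns}J_n+\tau)u\|\le e^{-nt}p_n,\qquad
e^{nt}p_n\le\|(e^{-ns}J_n+\tau)u\| .
\label{two}
\end{equation}
For $n>0$ we write
$e^{-ns}J_n+\tau=e^{-2ns}(e^{ns}J_n+\tau)+(1-e^{-2ns})\tau$. The triangle
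inequality then gives
\[
e^{nt}p_n\le e^{-2ns-nt}p_n+(1-e^{-2ns})\sqrt C .
\]
The first inequality (\ref{two}) also gives $\sqrt C\le e^{ns}q_n+e^{-nt}p_n$.
Solving these two in turn,
\begin{equation}
p_n\le\sqrt C\,\frac{\sinh ns}{\sinh nT},\qquad
q_n\ge\sqrt C\,\frac{\sinh nt}{\sinh nT},\qquad
p_n^2-q_n^2\le C\,\frac{\sinh n(s-t)}{\sinh nT}.
\label{pq}
\end{equation}

For $n=0$, eq.(\ref{two}) says that $\|(J_0+\tau)u\|=p_0$. Hence
$q_0\ge|p_0-\sqrt C|$ and $p_0^2-q_0^2\le2\sqrt C\,p_0$. To bound $p_0$, let
$\lambda$ be the left weight of $v$ and $\theta$ the highest root. The current
algebra gives
\[
\|J^\theta_{-1}v\|^2-\|J_1^{-\theta}v\|^2=k-\theta\cdot\lambda ,
\]
so $\theta\cdot\lambda\le k+p_1^2\le k+C$. As $\lambda$ is dominant, it lies in
the fundamental alcove dilated by $k+C$. Since $p_0^2$ is the Casimir of
$\lambda$, we have $p_0\le K(k+C)$. Thus $(p_0^2-q_0^2)/2\kappa\le\gamma/2$ with
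$\gamma$ independent of $k$. The same estimates hold for the right currents.

The function $\nu(s,T-s)$ is locally Lipschitz. It is bounded below by
${\rm Re}\langle u,Fv\rangle$ with $u,v$ held fixed, with equality at the point
where they were chosen. The two derivatives agree there whenever $\nu$ is
differentiable. Using $dF/ds=FD-DF$ and eqs.(\ref{sug}) and (\ref{pq}), we
obtain for almost all $s$
\begin{equation}
\frac{d}{ds}\log\nu=\langle v,Dv\rangle-\langle u,Du\rangle
\le\gamma+2\delta\sum_{n>0}\frac{\sinh n(2s-T)}{\sinh nT}.
\end{equation}
Integration from $s_0$ to $T/2$ gives
\begin{equation}
\log\nu(\tfrac T2,\tfrac T2)\le\log\nu(s_0,T-s_0)+\frac{\gamma T}2
+\delta\sum_{n>0}\frac{1-\cosh n(T-2s_0)}{n\sinh nT}.
\end{equation}
Now $\cosh n(T-2s_0)=e^{-2ns_0}\sinh nT+e^{-nT}\cosh2ns_0$. The first term
contributes $\delta\log(1-e^{-2s_0})$, which by eq.(\ref{init}) cancels the
divergence of $\log\nu(s_0,T-s_0)$. Letting $s_0\to0$ and setting $T=2t$,
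\begin{equation}
\log\nu(t,t)\le\log\NN+\gamma t+\delta\sum_{n>0}\frac{e^{-nt}}{n\cosh nt}.
\end{equation}
Eq.(\ref{heat}) follows from $\cosh nt\ge1$.

\medskip
{\it Proof of eq.(\ref{form}).} For $j\ge0$ let $\pi_j$ project on
$2^j\le1+D<2^{j+1}$, and write $\Pi=\Pi_{2^{j+1}}$. Eq.(\ref{heat}) with
$t=2^{-j-1}$ gives
\begin{equation}
M_j\equiv\|\Pi\,\Phi\,\Pi\|\le K2^{\Delta j}.
\label{Mj}
\end{equation}
We claim that for $j\ge l$
\begin{equation}
\|\pi_jV_\beta\pi_l\|\le K|\beta|\,2^{\Delta j}\,2^{-(j-l)/2}.
\label{blk}
\end{equation}
For $j\le l+2$ this follows from eq.(\ref{Mj}). For $j\ge l+3$ put $E=2^{l+1}$,
and let $\chi(L_0,\bar L_0)$ project on the part of the range of $\pi_j$ where
$|L_0-\bar L_0|\le E$. On this subspace $L_0\ge2^{j-2}$. Since $V_\beta$
conserves $L_0-\bar L_0$,
\[
\|\pi_jV_\beta\pi_l\|=\|\chi V_\beta\pi_l\|\le|\beta|\,\|\chi\Phi\pi_l\| .
\]
Take a unit vector $\psi=\pi_l\psi$ and let $\varphi=\chi\Phi\psi$. With
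$\chi_n=\chi(L_0+n,\bar L_0)$ we have, for $n\ge0$,
\begin{equation}
J^a_n\varphi=\chi_n\Phi J^a_n\psi-\tau^a\chi_n\Phi\psi .
\end{equation}
Each $\chi_n$ is at most $\Pi$. A given eigenvector of $L_0$ and $\bar L_0$
survives $\chi_n$ for at most $2E+1$ values of $n$, so
$\sum_{n\ge0}\chi_n\le(2E+1)\Pi$. We apply eq.(\ref{sug}) to $\varphi$ and to
$\psi$, and use $C/\kappa=\Delta$:
\begin{equation}
2^{j-2}\|\varphi\|^2\le\langle\varphi,L_0\varphi\rangle
\le2M_j^2\,E+2M_j^2\,\Delta\,(2E+1).
\end{equation}
This proves eq.(\ref{blk}). Together with its adjoint it gives, for
$A_\beta=(1+D)^{-\Delta/2}V_\beta(1+D)^{-\Delta/2}$,
\[
\|\pi_jA_\beta\pi_l\|\le K|\beta|\,2^{-(1-\Delta)|j-l|/2}.
\]
The row and column sums of this array are at most $K|\beta|/(1-\Delta)$, and
Schur's test gives eq.(\ref{form}).

\medskip
{\it Proof of eq.(\ref{pos}).} For any primary put
$\Psi(s)=e^{sD}\Psi e^{-sD}$, and consider the array $Y(s)$ of finite matrices
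\begin{equation}
Y_{ij,lm}(s)=\Pi_E\,(g_{ij})^\dagger(s)\,g_{lm}(-s)\,\Pi_E .
\end{equation}
Each $Y_{ij,ij}$ is positive, being of the form $X^\dagger X$. We take
$0<s\le s_*$, where $2\sinh s_*=1$. By eq.(\ref{heat}),
$\|Y(s)\|\le K_Es^{-2\delta}$, with $\delta$ as in eq.(\ref{ope}).

Eqs.(\ref{sug}) and (\ref{prim}) give the operator form of the
Knizhnik-Zamolodchikov equation \cite{KZ},
\begin{equation}
\kappa[L_0,\Psi(s)]=-\tau^a\big(J^a_-(s)\Psi(s)+\Psi(s)J_+^a(s)\big),\qquad
J^a_\pm(s)=\tfrac12J_0^a+\sum_{n>0}e^{\mp ns}J^a_{\pm n}.
\end{equation}
We use it on both factors of $Y$, labelled 1 and 2, and move $J_+$ to the right
end and $J_-$ to the left end. Each of the two commutators produces
$\tau_1^a\tau_2^a$ times $\frac12+\sum_{n>0}e^{-2ns}=\frac12\coth s$. Adding the
right movers, we find
\begin{equation}
\frac{dY}{ds}=\coth s\ \Omega\,Y+\frac{{\cal R}}{\kappa},\qquad
\Omega=\frac{\tau_1^a\tau_2^a+\bar\tau_1^a\bar\tau_2^a}{\kappa}.
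\end{equation}
Here ${\cal R}$ is the sum of the terms of the form $\tau^aJ_-^aY$ and
$\tau^aYJ_+^a$ and of their right moving analogues. The operator $J_+$ preserves
the range of $\Pi_E$, only its modes with $n\le E$ act there, and by
eq.(\ref{sug}) each of them has norm at most $\sqrt{2\kappa E}$. The adjoint
statements hold for $J_-$. Hence $\|{\cal R}\|\le K_E\sqrt\kappa\,s^{-2\delta}$.

The hermitian matrix $\Omega$ equals $-2\delta$ on the $G\times G$ singlet part
of $Y$ and $\Delta-2\delta$ on the (adjoint, adjoint) part. On the two mixed
parts it equals $\Delta/2-2\delta$. For $\hat Y=(2\sinh s)^{-\Omega}Y$ we
therefore have
\begin{equation}
\Big\|\frac{d\hat Y}{ds}\Big\|\le\frac{K_E}{\sqrt\kappa}\,s^{-\Delta}.
\label{dY}
\end{equation}
In eq.(\ref{ope}) the identity belongs to the singlet part and $\epsilon_{ij}$
to the (adjoint, adjoint) part. The remainder contributes $O(s^{1-\Delta})$ to
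$\hat Y$. So
\[
\lim_{s\to0}\hat Y_{ij,ij}(s)=\Pi_E\Big(\frac1N+b_k\,\epsilon_{ij}\Big)\Pi_E ,
\qquad \hat Y_{ij,ij}(s_*)=Y_{ij,ij}(s_*)\ge0 .
\]
Integrating eq.(\ref{dY}) from 0 to $s_*$, with $\Delta\le1/2$, gives
eq.(\ref{pos}).

\end{document}
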